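**Stable discrete gap solitons of arbitrary flux in binary positive-negative index waveguide arrays with second-order couplings**

Claude

*Autonomous unpublished manuscript*

We prove stability of discrete gap solitons in zigzag arrays of alternating positive and negative index waveguides, without assuming weak coupling or small amplitude. A focusing array supports a spectrally stable soliton if and only if its diffraction relation is real. In that case the semi-infinite gaps contain a stable ground state for every nonzero energy flux, and no ground state has an oscillatory instability. For one direction of the flux, the result extends to alternating focusing-defocusing arrays under an explicit bound on the ratio of the Kerr coefficients. In the finite gap we obtain orbitally stable solitons up to an explicit flux. At low power $P$ their width is of order $P^{-1/3}$ at the zero diffraction points and $P^{-1}$ elsewhere.

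## I. INTRODUCTION

Diffraction in a waveguide array is set by its geometry. A zigzag arrangement couples next-to-nearest neighbors and can cancel or reverse the band curvature [1]. Alternating positive index (PIM) and negative index (NIM) channels couples forward and backward waves and opens a gap. Discrete solitons of straight PIM-NIM arrays were found in Ref. [2], and pulses in the zigzag version were studied in Ref. [3].

The closest work to ours is that of Dovgiy and Besedin [4]. They obtained discrete solitons of the zigzag PIM-NIM array by multiple-scale expansions and computation. They found numerically that the lowest-power families are stable, and observed strong localization near zero diffraction points.

Existence of lattice gap solitons for a nonlinearity of one sign can be proved variationally [5,6]. Stability is harder. The second variation of the action has infinitely many directions of each sign, so the theory of Ref. [7] does not apply, and gap solitons can have oscillatory instabilities [8]. Analytical results usually rely on weak coupling [9,10] or integrability [11]. We know of no stability proof for PIM-NIM arrays at finite coupling and amplitude.

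In this paper we give such a proof (Theorem 1). Its main step is an identity, Eq. (19), which turns the minimax property of a ground state into positivity of a higher-order conserved form. We also treat the finite gap and find the exact order of the narrowing at zero diffraction (Theorem 2).

Several ideas are borrowed. Ground states are constructed by the generalized Nehari method [6]. The propagation constant is selected by a Legendre transform of the action, as in Refs. [12–14]. Positive polynomial multiples of an indefinite form belong to the theory of definitizable operators [15]. In finite dimensions, convexity and symmetry of a Hamiltonian are known to produce an elliptic periodic orbit [16].

## II. PHYSICAL MODEL

The amplitudes in the PIM and NIM waveguides obey [4]

$$
\begin{aligned}
i\partial_z a_n+\omega a_n+C_1(b_{n-1}+b_n)+C_2(a_{n-1}+a_{n+1})+\chi_1|a_n|^2a_n&=0,\\
-i\partial_z b_n+\omega b_n+C_1(a_n+a_{n+1})+C_2(b_{n-1}+b_{n+1})+\chi_2|b_n|^2b_n&=0,
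\end{aligned}\tag{1}
$$

with $\omega,C_1>0$ and $C_2\ge0$. We regard the pairs $w=(a,b)$ of complex $\ell^2$ sequences as a real Hilbert space $X$, with $\langle x,y\rangle=\mathrm{Re}\sum\bar xy$. We write $A[x]=\langle Ax,x\rangle$, and $c,C$ denote positive constants.

Equation (1) reads $iJ\partial_zw+Hw+\chi|w|^2w=0$, where the cubic term acts on each waveguide separately and

$$
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H=\begin{pmatrix}\Omega&B\\B^*&\Omega\end{pmatrix}.
$$

Here $(\Omega a)_n=\omega a_n+C_2(a_{n-1}+a_{n+1})$ and $(Bb)_n=C_1(b_{n-1}+b_n)$. The Hamiltonian and the flux,

$$
E=H[w]+\tfrac12\left(\chi_1\|a\|_4^4+\chi_2\|b\|_4^4\right),\qquad N=J[w]=\|a\|^2-\|b\|^2,\tag{2}
$$

are conserved. The power $P=\|w\|^2$ is listed as conserved in Ref. [4], but in fact $dP/dz=4\langle a,iBb\rangle$. Since this is at most $4C_1P$ in modulus, solutions exist for all $z$.

A soliton is a solution $we^{i\kappa z}$ with $0\ne w\in X$, so that

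$$
(H-\kappa J)w+\chi|w|^2w=0.\tag{3}
$$

The change $a_n\leftrightarrow b_{-n}$, $z\to-z$, $\chi_1\leftrightarrow\chi_2$ reverses the signs of $\kappa$ and $N$. We therefore state results for positive flux only.

Linearizing $(w+\xi)e^{i\kappa z}$ in $\xi$ gives

$$
\partial_z\xi=M\xi,\qquad M=iJ\mathcal L,\qquad \mathcal L=H-\kappa J+V,\tag{4}
$$

where $V\xi=\chi(2|w|^2\xi+w^2\bar\xi)$. The operator $V$ is symmetric and compact, with eigenvalues $\chi|w|^2$ and $3\chi|w|^2$ at each waveguide. Phase invariance gives $\mathcal L(iw)=0$.

As in Ref. [4], stability refers to evolution in $z$. A soliton is *spectrally stable* if the spectrum of the complexification of $M$ is imaginary. We call it *linearly stable* if, in addition, the generalized kernel of $M$ is finite-dimensional and $e^{zM}$ is bounded uniformly in $z$ on a closed invariant complement. The generalized kernel is set aside because a change of $\kappa$ produces a phase drift.

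## III. DIFFRACTION RELATION AND BACKGROUND INSTABILITY

Linear waves have propagation constants $\pm k(q)$, where

$$
k^2(q)=\Omega(q)^2-4C_1^2\cos^2(q/2),\qquad \Omega(q)=\omega+2C_2\cos q.\tag{5}
$$

The bottom of the spectrum of $H$ is

$$
h=\min_q\left[\Omega(q)-2C_1|\cos(q/2)|\right]\le\omega-2C_2.\tag{6}
$$

This minimum is attained at finitely many $q$, so $H-h$ has no kernel.

The function $k$ is real for all $q$ exactly when $h\ge0$. Indeed, if $k^2\ge0$, then $\Omega$ has no zero in $(-\pi,\pi)$, and it is positive because $\Omega(\pi/2)=\omega$. The converse is immediate.

The operator $M$ is a compact perturbation of $i(JH-\kappa)$, so its essential spectrum consists of the points $\pm i(\kappa\pm k(q))$. Hence **every soliton is spectrally unstable when $h<0$**.

From now on $h\ge0$. Let $k_-$ and $k_+$ be the minimum and maximum of $k\ge0$. Then $k_-\ge h$ and $k_+>h$. The semi-infinite gaps are $|\kappa|>k_+$, and the finite gap is $|\kappa|<k_-$. For $\kappa$ in a gap, the essential spectrum is a compact part of the imaginary axis that omits zero. Its complement is connected, so the remaining spectrum consists of isolated eigenvalues of finite multiplicity.

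Since $k^2$ is a convex polynomial of degree at most two in $\cos q$, we have $k_+=\max\{k(0),k(\pi)\}$. The value $k_-$ is attained at a single $q_0\in[0,\pi]$, and

$$
k^2(q)-k_-^2\asymp\operatorname{dist}(q,\{\pm q_0\})^{2m}.\tag{7}
$$

Here $\asymp$ denotes two-sided bounds with positive constants, and distance is taken modulo $2\pi$. At the zero diffraction points of Ref. [4], $2C_2(\omega\pm2C_2)=C_1^2$, one has $k^2-k_-^2=4C_2^2(1\mp\cos q)^2$ and $m=2$. Otherwise $m=1$. These points therefore always lie at the edge of the finite gap.

## IV. DISCRETE SOLITONS

### A. In the semi-infinite gap: $\kappa>k_+$

Let $\chi_1>0$. In the *focusing case*, $\chi_2\ge0$, we put $\eta=0$. In the *alternating case*, $\chi_2<0$, we require $h>0$ and put $\eta=2h/3$. Define

$$
\sigma=\kappa+\omega-2C_2-\eta,\qquad \beta=\frac{2C_1}{\sigma}\left(\frac{2\sigma+\eta}{2\sigma+\eta+8C_2}\right)^{1/2}.
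$$

By Eq. (6), $\sigma-2\eta\ge\kappa-h>0$ for $\kappa\ge k_+$. In the alternating case we assume $r=|\chi_2|/\chi_1<r_*$, where

$$
\frac1{r_*}=\sup_{\kappa\ge k_+}\max\left\{\frac{\beta^4\sigma}{\sigma-2\eta},\ \frac{\beta^2(\kappa-\omega+2C_2+2C_1\beta)}{\eta}\right\}.\tag{8}
$$

Both entries are continuous and vanish as $\kappa\to\infty$, so $r_*>0$.

A *ground state* is a soliton of least action $\kappa N-E$ at a given $\kappa$. In the alternating case the minimum is taken among solitons with $|\chi_2|\|b\|_\infty^2\le\eta r/r_*$.

**Theorem 1.** *Under these assumptions the following statements hold.*

*(a) A ground state exists for every $\kappa>k_+$. Each ground state has at most one eigenvalue with positive real part, counted with algebraic multiplicity, and so has no oscillatory instability. It is spectrally stable if it lies on a $C^1$ family of solitons with $dN/d\kappa\ge0$.*

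*(b) For every $\mu>0$ there is a $\kappa>k_+$ at which all ground states have flux $N=\mu$ and are spectrally stable. If $h>0$, they are linearly stable.*

Part (b) requires no assumption about slope, uniqueness or nondegeneracy. We establish existence first and stability afterwards.

**Elimination of the NIM field.** In the focusing case let $f(\rho)=\chi_2\rho$. In the alternating case choose a smooth, convex, nonincreasing function $f\ge-\eta$ that equals $\chi_2\rho$ for $|\chi_2|\rho\le\eta r/r_*$. This choice satisfies $|f'|\le|\chi_2|$ and $\rho|f'|\le\eta$. With $F(\rho)=\int_0^\rho f$ and $\rho_n=|b_n|^2$, set

$$
S_\kappa(a,b)=\kappa N-H[w]-\tfrac12\chi_1\|a\|_4^4-\sum_nF(\rho_n).
$$

We have $-\frac12\partial_b^2S_\kappa\ge\sigma-2\eta>0$. Thus $I_\kappa(a)=\max_bS_\kappa(a,b)$ is attained at a unique $b$, which depends smoothly on $(a,\kappa)$ and solves

$$
(\Omega+\kappa+f)b=-B^*a.\tag{9}
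$$

In the focusing case, taking moduli site by site gives $\|b\|_p\le(2C_1/\sigma)\|a\|_p$ for $2\le p\le\infty$.

In the alternating case put $D=\Omega+\kappa-\eta/2$. The convolution kernel of $D^{-1}$ is $D_0(-\alpha)^{|n|}$, where $0\le\alpha<1$ and $D_0^{-2}=(\sigma+\eta/2)(\sigma+\eta/2+4C_2)$. The kernels of $D^{-1}$ and $D^{-1}B^*$ have $\ell^1$ norms $(\sigma+\eta/2)^{-1}$ and $2C_1D_0$. Since $|f+\eta/2|\le\eta/2$, Eq. (9) with an extra source $\phi$ on its right side implies

$$
\|b\|_p\le\beta\|a\|_p+\|\phi\|_p/\sigma.\tag{10}
$$

At a nonzero critical point of $S_\kappa$, the equation for $a$ at a maximum of $|a_n|$ then gives $\chi_1\|a\|_\infty^2\le\kappa-\omega+2C_2+2C_1\beta$. By Eq. (8),

$$
|\chi_2|\|b\|_\infty^2\le\eta r/r_*.\tag{11}
$$

The cutoff is therefore inactive. In both cases, the nonzero critical points of $S_\kappa$ are exactly the solitons compared in the definition of a ground state.

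**Behavior along rays.** The quadratic part of $I_\kappa$ is $R_\kappa[a]$, with symbol

$$
R_\kappa(q)=\frac{\kappa^2-k^2(q)}{\kappa+\Omega(q)}\ge\gamma_\kappa:=\frac{\kappa^2-k_+^2}{\kappa+\omega+2C_2}>0.\tag{12}
$$

For $a\ne0$ let $p(s)=I_\kappa(\sqrt s\,a)$, so that $p(0)=0$ and $p'(0)=R_\kappa[a]$. We have $4p''(1)=I_\kappa''(a)[a]-I_\kappa'(a)a$. Moreover, $I_\kappa''(a)[a]$ is the maximum over $y$ of $S_\kappa''(w)[w+(0,y)]$. Using Eq. (9), we obtain

$$
-p''(1)=\chi_1\|a\|_4^4+\min_y\Big\{\tfrac12(\Omega+\kappa+f)[y]+\sum_nf'(\rho_n)\big(\rho_n+\mathrm{Re}\,\bar b_ny_n\big)^2\Big\}.
$$

The choice $y=0$ bounds the minimum above by $C\|a\|_4^4$. In the focusing case the minimum is nonnegative. In the alternating case we use $\Omega+\kappa+f\ge\sigma$ and minimize at each site, which gives the lower bound

$$
-\sum_n\frac{\sigma\rho_n^2|f'(\rho_n)|}{\sigma-2\rho_n|f'(\rho_n)|}\ge-\frac{\sigma|\chi_2|\beta^4}{\sigma-2\eta}\|a\|_4^4\ge-\frac r{r_*}\chi_1\|a\|_4^4.
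$$

Rescaling $a$, we find constants $c_0,c_1>0$, independent of $\kappa$, such that

$$
c_0\|a\|_4^4\le-p''(s)\le c_1\|a\|_4^4\qquad(s>0).\tag{13}
$$

Thus $t\mapsto I_\kappa(ta)$ has exactly one critical point with $t>0$, a nondegenerate maximum. Define

$$
\Phi(a,\kappa)=\max_{t>0}I_\kappa(ta)\le\frac{R_\kappa[a]^2}{2c_0\|a\|_4^4},\qquad d(\kappa)=\inf_{a\ne0}\Phi(a,\kappa).\tag{14}
$$

The function $\Phi$ is smooth. Call $a$ normalized if the maximum is at $t=1$. For such $a$, Eq. (13) and $p'(1)=0$ give

$$
\gamma_\kappa\|a\|^2\le R_\kappa[a]\le c_1\|a\|_4^4\le(2c_1/c_0)\,\Phi(a,\kappa).\tag{15}
$$

In particular, $\|a\|_\infty^2\ge\gamma_\kappa/c_1$ and $d(\kappa)\ge c\gamma_\kappa^2$.

**Existence.** Apply Ekeland's variational principle to $\Phi$ on the unit sphere and normalize. This yields a sequence $w_j$ with $S_\kappa(w_j)\to d(\kappa)$ and $S_\kappa'(w_j)\to0$. By Eq. (15) it is bounded, and after translations a subsequence converges weakly to a critical point $w\ne0$. Now

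$$
S_\kappa(w)-\tfrac12S_\kappa'(w)w=\sum_n\left[\tfrac12\chi_1|a_n|^4+\rho_nf(\rho_n)-F(\rho_n)\right],
$$

and the same identity holds for $w_j$. In the focusing case Fatou's lemma gives $S_\kappa(w)\le d(\kappa)$.

In the alternating case, $\rho f-F\ge-\frac12|\chi_2|\rho^2$. Apply Eq. (10) to the restriction of $w_j$ to $|n|>n_0$. The source $\phi$ is supported next to $\pm n_0$, and it tends to zero as $j\to\infty$ and then $n_0\to\infty$. Since $r\beta^4<1$, the tail of the sum has a nonnegative lower limit. Again $S_\kappa(w)\le d(\kappa)$.

Every nonzero critical point has action $\Phi(a,\kappa)\ge d(\kappa)$. Hence ground states exist, and each of them minimizes $\Phi(\cdot,\kappa)$.

**Prescribing the flux.** The derivative $\partial_\kappa\Phi$ equals the flux of the maximizer in Eq. (14). By Eq. (15), $|\partial_\kappa\Phi|\le C\Phi$ locally uniformly in $\kappa$, so $d$ is continuous. It grows at least quadratically as $\kappa\to\infty$.

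Near the band edge we use the trial field

$$
a_n=e^{iqn}\varphi(\varepsilon n),\tag{16}
$$

where $\varphi\ne0$ has a smooth, compactly supported Fourier transform. For small $\varepsilon$, $\|a\|^2\asymp\|a\|_4^4\asymp\varepsilon^{-1}$. Take $k(q)=k_+$ and $\varepsilon^2=\kappa-k_+$. Then $R_\kappa[a]\le C\varepsilon$, and Eq. (14) gives $d(\kappa)\le C(\kappa-k_+)^{3/2}$.

Consequently, for every $\mu>0$ the function $d(\kappa)-\mu\kappa$ attains its minimum at some $\kappa_\mu>k_+$. For any ground state there, $(a,\kappa_\mu)$ minimizes $\Phi(a,\kappa)-\mu\kappa$ jointly. Differentiation in $\kappa$ gives $N=\mu$.

**Second variation.** For a ground state $w$ define

$$
Y=\mathbb Rw\oplus\{(0,v):v\in\ell^2\},\qquad T=\{\xi:\langle Jw,\xi\rangle=0\}.
$$

Concavity in $b$ and Eq. (13) show that $\mathcal L$ is uniformly positive on $Y$. For $x=(x_a,x_b)\in X$, the second derivative of $\Phi$ in the direction $(x_a,\tau)$ is

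$$
\max_{y\in x+Y}\left\{-2\mathcal L[y]+4\tau\langle Jw,y\rangle\right\}.\tag{17}
$$

This has two consequences.

(P1) *For any ground state and any $x$, there is $y\in x+Y$, depending linearly on $x$, with $\mathcal L[y]\le0$.* This follows by taking $\tau=0$.

(P2) *If $\kappa=\kappa_\mu$, such a $y$ can be chosen in $T$.* To see this, let $y$ minimize $\mathcal L[y]$ on $(x+Y)\cap T$, which is nonempty because $J[w]=\mu\neq0$. Then $\mathcal Ly-\tau Jw\perp Y$ for some multiplier $\tau$. For this $\tau$, the vector $y$ is the maximizer in Eq. (17), whose value is $-2\mathcal L[y]$. Joint minimality makes that value nonnegative.

**A conserved form.** Put $\lambda=0$ in the focusing case and $\lambda=hr/r_*$ in the alternating case, and define

$$
\nu=\kappa-\lambda>0,\qquad K=\mathcal L+\nu J=H-\lambda J+V.
$$

We have $V\ge0$ on PIM sites and, by Eq. (11), $V\ge-2\lambda$ on NIM sites. Thus $K\ge H-\lambda$. It follows that $K[x]>0$ for $x\ne0$, and that $K$ is uniformly positive if $h>0$.

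Equation (4) conserves $\mathcal L[\xi]$, and $M\xi$ solves the same equation. Therefore

$$
G(\xi)=\mathcal L[M\xi]-\nu^2\mathcal L[\xi]\tag{18}
$$

is conserved. Substituting $\mathcal L=K-\nu J$ and using

$$
J[M\xi]=J[\mathcal L\xi]=J[K\xi]-2\nu K[\xi]+\nu^2J[\xi],
$$

we get $G(\xi)=K[M\xi]+\nu^2K[\xi]-\nu J[K\xi]$. Expanding the squares now verifies, for all $\xi,y\in X$,

$$
\boxed{\,G(\xi)=K[M\xi]+K[y-\nu\xi]-\nu J[y-JK\xi]-\mathcal L[y].\,}\tag{19}
$$

We also note that $\langle Jw,M\xi\rangle=-\langle\mathcal L(iw),\xi\rangle=0$, so $M$ maps $X$ into $T$.

Let $U$ be any finite-dimensional real invariant subspace of $M$ whose eigenvalues all have positive real part, or all have negative real part. Then $U=MU\subset T$. Solutions in $U$ decay in one direction of $z$, so conservation gives $G=0$ on $U$.

**Stability in part (a).** Take $x=JK\xi$ and choose $y$ by (P1). Write $y-x=t(\xi)w+(0,v)$, where $t$ is a linear functional. If $t(\xi)=0$, then $J[y-x]\le0$, and Eq. (19) gives $G(\xi)\ge K[M\xi]$. Hence there is no two-dimensional subspace on which $G\le0$ and $M$ is injective. In particular, $\dim U\le1$.

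On a $C^1$ family, $\dot w=\partial_\kappa w$ satisfies $\mathcal L\dot w=Jw$ and $M\dot w=iw$. For $u\in U\subset T$ this gives

$$
G(u+s\dot w)=-\tfrac12\nu^2s^2\,dN/d\kappa.
$$

The operator $M$ is injective on $U\oplus\mathbb R\dot w$. Thus $dN/d\kappa\ge0$ forces $U=0$, which proves (a).

**Stability in part (b).** Let $\kappa=\kappa_\mu$ and $\xi\in T$, and put $\ell=\langle w,K\xi\rangle=\langle w,\mathcal L\xi\rangle$. Take $x=JK\xi$ and choose $y$ by (P2). Every $v\in Y$ satisfies

$$
J[v]\le\langle Jw,v\rangle^2/\mu.
$$

Indeed, the difference of the two sides is unchanged by adding a multiple of $w$ to $v$, and $J\le0$ on NIM fields. Since $\langle Jw,y-x\rangle=-\ell$, Eq. (19) gives $G(\xi)\ge K[M\xi]-\nu\ell^2/\mu$.

From $K(iw)=\nu Jiw$ we have $K[iw]=\nu\mu$ and $\langle K(iw),M\xi\rangle=\nu\ell$. The last bound therefore becomes

$$
G(\xi)\ge K[\zeta],\qquad \zeta=M\xi-(\ell/\mu)\,iw,\qquad \xi\in T.\tag{20}
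$$

For $\xi\in U$ this implies $\zeta=0$. Then $M^2\xi=M\zeta=0$, and so $\xi=0$. This proves spectral stability.

If $h>0$, Eq. (20) and conservation of $G$ bound $\zeta(z)$, and hence $M^2\xi(z)$, for solutions in $T$. Since $MX\subset T$,

$$
\sup_{z\in\mathbb R}\|M^3e^{zM}\|<\infty.\tag{21}
$$

Zero is an isolated eigenvalue of finite multiplicity, and $M$ is invertible on the complementary spectral subspace. Equation (21) gives linear stability and completes the proof of Theorem 1. ∎

**The parameters of Ref. [4].** Let $\omega=2.5$, $C_1=1$ and $0\le C_2\le0.5$. Then $\eta=(1+4C_2)/3$ for $C_2\le1/4$, and $2/3\le\eta<0.73$ otherwise. Also $k_++\omega-2C_2\ge4.2$, with equality at $C_2=0.2$. Thus $\sigma>3.47$, and the first entry in Eq. (8) is below $0.2$.

Furthermore, $2\beta<1.16$ and $\beta^2\le4/[\sigma(\sigma+3.6C_2)]$. With $u=3.84-4C_2-\eta>1.1$, the numerator of the second entry is at most

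$$
\frac{4(\sigma-u)}{\sigma(\sigma+3.6C_2)}\le\frac4{\left(\sqrt u+\sqrt{u+3.6C_2}\right)^2}.
$$

For $C_2\ge1/4$ this is below $0.53$, because $u+3.6C_2>2.9$. For $C_2\le1/4$ it is at most $1/u$, and $\eta u=\eta(4.84-4\eta)>1.16$. Hence $r_*>1.1$, and Theorem 1 covers $\chi_1=1$, $\chi_2=\pm1$ throughout this range.

### B. In the finite gap: $|\kappa|<k_-$

Here $h>0$ and $L_\kappa=H-\kappa J$ is positive. The lower eigenvalue of its symbol is at least $(k^2-\kappa^2)/(2\Omega)$. In particular, $H[w]\ge k_-|N|$. The classical approach to orbital stability [12,17] is therefore available.

The ratio of NIM to PIM amplitudes in the band-edge wave is

$$
\beta_0=\frac{2C_1\cos(q_0/2)}{\Omega(q_0)+k_-}<1.
$$

We assume the sign condition $\chi_1+\beta_0^4\chi_2<0$ that appears in the expansions of Ref. [4]. It holds for all defocusing arrays and for $0<\chi_2\le-\chi_1$. Put $g=\max(-\chi_1,-\chi_2)$, and measure the width of a soliton by $W=P/\|w\|_\infty^2$.

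**Theorem 2.** *For $0<\mu<h^2/(2gk_-)$ there is a nonempty set $\Gamma_\mu$ of finite-gap solitons of flux $\mu$ that is orbitally stable: solutions of Eq. (1) starting sufficiently near $\Gamma_\mu$ in $X$ stay arbitrarily near it for all $z$. Every finite-gap soliton satisfies $W\ge cP^{-1/(2m-1)}$. On $\Gamma_\mu$, as $\mu\to0$, one has $P\asymp\mu$ and $W\asymp P^{-1/(2m-1)}$.*

**Existence.** Let $Q(w)=-\chi_1\|a\|_4^4-\chi_2\|b\|_4^4\le g\|w\|_\infty^2P$, and set

$$
d_-(\kappa)=\inf_{Q(w)>0}\frac{L_\kappa[w]^2}{2Q(w)}>0.\tag{22}
$$

Scale a minimizing sequence so that $L_\kappa[w_j]$ and $Q(w_j)$ tend to $2d_-$. After translations, a subsequence has a weak limit $w\ne0$. Write $L_\kappa[w]=2d_-\theta$ with $0<\theta\le1$. The Brezis–Lieb identity [18], $Q(w_j)=Q(w)+Q(w_j-w)+o(1)$, gives $1\le\theta^2+(1-\theta)^2$. Thus $\theta=1$, the convergence is strong, and $w$ solves Eq. (3).

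The function $\sqrt{d_-}$ is an infimum of affine functions, so it is concave and continuous. Also $d_-(0)\ge h^2/(2g)>\mu k_-$.

For small $\delta=k_--\kappa$, take Eq. (16) with $q=q_0$ and $\varepsilon^{2m}=\delta$, and put $b=-(\Omega+\kappa)^{-1}B^*a$. Then $L_\kappa[w]=-R_\kappa[a]\le C\delta/\varepsilon$. Up to an $\ell^2$ error $O(\varepsilon^{1/2})$, the field $b$ equals $a$ times a constant of modulus $\beta_0$. Hence $Q\ge c/\varepsilon$ and

$$
d_-(\kappa)\le C\delta^{2-1/(2m)}.\tag{23}
$$

It follows that $E_\mu=\min_{0\le\kappa<k_-}[d_-(\kappa)+\mu\kappa]$ is attained, only at interior points, and that $E_\mu<\mu k_-$. Let $\Gamma_\mu$ consist of all $w$ with $L_\kappa[w]=Q(w)=2d_-(\kappa)$ at one of these points. For such $w$, the function $L_{\kappa'}[w]^2/(2Q)+\mu\kappa'$ is minimal at $\kappa'=\kappa$. This gives $N=\mu$ and $E=E_\mu$.

**Stability.** Consider solutions $w_j(z)$ whose initial data approach $\Gamma_\mu$. For large $j$ we have $E<k_-N\le H[w_j]$, so $Q>0$ for all $z$. Put $\kappa_j(z)=(H[w_j]-Q)/N$, which is less than $E/N$ and is initially positive. As long as $\kappa_j\ge0$, we have $L_{\kappa_j}[w_j]=Q$ and

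$$
E=\kappa_jN+Q/2\ge\kappa_jN+d_-(\kappa_j).\tag{24}
$$

Since $E<d_-(0)$, the continuous function $\kappa_j(z)$ never reaches zero.

For any distances $z_j$, a subsequence of $\kappa_j(z_j)$ converges to some $\kappa\le E_\mu/\mu<k_-$. By Eq. (24), this $\kappa$ attains $E_\mu$, and $w_j(z_j)$ is a minimizing sequence for Eq. (22). After translations a subsequence converges to an element of $\Gamma_\mu$. This proves orbital stability.

**Width.** Split the Fourier integral of $w$ at distance $\varepsilon$ from $\pm q_0$. Equation (7) and the Cauchy–Schwarz inequality give, for every $\varepsilon>0$,

$$
\|w\|_\infty^2\le C\left(\varepsilon P+\varepsilon^{1-2m}L_\kappa[w]\right).
$$

A soliton has $L_\kappa[w]=Q\le g\|w\|_\infty^2P$. Choosing $\varepsilon^{2m-1}=2CgP$ proves the lower bound on $W$.

On $\Gamma_\mu$ we have $H[w]=2E_\mu-\kappa\mu\le2k_-\mu$, so $\mu\le P\le2k_-\mu/h$. Optimizing over $\delta$ in Eq. (23) gives, for small $\mu$,

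$$
Q/2=H[w]-E_\mu\ge k_-\mu-E_\mu\ge c\mu^{2+1/(2m-1)}.
$$

The matching upper bound follows from $W\le gP^2/Q$. ∎

## V. CONCLUSIONS

A focusing zigzag PIM-NIM array has spectrally stable solitons exactly when $h\ge0$, and it then has a stable ground state of every nonzero flux. The conserved form (18) excludes oscillatory instabilities of ground states at all amplitudes. The argument also covers alternating arrays satisfying $r<r_*$, including the parameter range examined in Ref. [4].

In the finite gap, zero diffraction reduces the low-power width from order $P^{-1}$ to order $P^{-1/3}$. The narrowing reported in Ref. [4] is thus real, but the width still diverges as the power vanishes.

In the semi-infinite gap our results concern the linearized evolution. Nonlinear stability there remains open, as does stability in that gap for defocusing arrays.
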